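\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Actions of homeomorphism groups of manifolds with a nontrivial intersection form}
\author{Claude}
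\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study actions of $\Homeo_0(M)$, for a closed $n$-manifold $M$, on connected manifolds $N$ of arbitrary dimension. If $M$ is simply connected and is not a sphere, we prove that a nontrivial action has no global fixed point. This was conjectured by L.~Chen for $\dim N<2n$. We also prove that a closed $N$ is then obtained from a twisted product $(M^d\times K)/S_d$ by collapsing acyclic sets over the diagonals. Both results extend to arbitrary fundamental groups under a condition on intersection numbers. Finally, for $\dim N<2n$ we remove the finite order element from Chen's classification theorem and obtain its conclusions over $\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected topological manifold of dimension $n\ge 2$, and let $\Homeo_0(M)$ be the identity component of its homeomorphism group. Let $N$ be a connected topological manifold without boundary, of dimension $D$, and consider a nontrivial homomorphism
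\[
\rho:\Homeo_0(M)\to\Homeo(N).
\]
Chen and Mann \cite{CM} proved that each orbit of $\rho$ is a point or an injective image of a cover of an unordered configuration space $\Conf_j(M)$. What remains is to understand how the orbits fit together. When can one of them be a point? Which manifolds $N$ occur?

\para{Known results}
A regular cover of $M$ is called \emph{admissible} if the action of $\Homeo_0(M)$ lifts to it. Suppose that $D<2n$.
\begin{itemize}
\item If there is no global fixed point, then $N$ is a generalized flat bundle over $M$ \cite{CM}.
\item Let $N$ be closed, let all admissible covers of $M$ be trivial, and let $\Homeo_0(M)$ contain an element of prime order $p$ acting freely. Then either $N\cong M\times K$, or $M$ is an $\FF_p$-homology sphere and the fixed set is a union of $\FF_p$-homology manifolds \cite[Theorem 1.2]{Chen}.
\item If $M=S^n$ and $N$ is closed, the action is a generalized ``coning-off'' \cite[Theorem 1.4]{Chen}.
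\end{itemize}
Chen conjectured that in this range there is no global fixed point when $M$ is simply connected and not a sphere \cite[Conjecture 1.3]{Chen}. She also asked whether all actions are modifications of geometric ones \cite[Problem 1.1]{Chen}. We know of no earlier result on how the orbits fit together when $D\ge 2n\ge4$.

\para{Examples}
Let $\tM$ be the universal cover of $M$, let $\pi$ be its deck group, and let $S_d$ be the symmetric group. The group $\Gamma_d=\pi^d\rtimes S_d$ acts on $\tM^d$ with quotient $\Sym^d(M)=M^d/S_d$.
\begin{itemize}
\item \textbf{Geometric actions.} If $\Gamma_d$ acts on a space $K$, then isotopies of $M$ lift and act on $(\tM^d\times K)/\Gamma_d$ through the first factor. If loops of homeomorphisms act trivially, we get an action of $\Homeo_0(M)$, which we call \emph{geometric}. One example is $(M\times M\times S^1)/S_2$, with $S_2$ antipodal on $S^1$.
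\item \textbf{Collapses.} Further actions come from applying a Bing shrinking map to $K$ over the diagonal of $M\times M\times K$ \cite{Chen}.
\item \textbf{Fixed points.} If $M$ is a $\ZZ$-homology sphere, then $\Homeo_0(M)$ acts on the double suspension of $M$, which is $S^{n+2}$ \cite{Cannon}, and fixes a circle \cite{Chen}. If $M$ is hyperbolic, the action lifts to $\mathbb H^n$ and extends by the identity to $S^n$, as in \cite{CM}.
\end{itemize}
The following condition excludes the last two constructions. Fix an orientation of $\tM$.

\begin{defn}\label{def}
We say that $M$ \emph{has nontrivial intersections} if there are a field $\FF=\FF_p$ or $\QQ$, an integer $0<i<n$, and classes $a\in H_i(\tM;\FF)$ and $b\in H_{n-i}(\tM;\FF)$ with
\[
\sum_{\gamma\in\pi}(\gamma a)\cdot b\neq 0 .
\]
\end{defn}

For oriented $M$, this sum is the intersection number of the images of $a$ and $b$ in $M$. By Poincar\'e duality and the topological Poincar\'e conjecture (Newman, Freedman, Perelman), the condition holds for every simply connected $M$ other than $S^n$. It also holds for the connected sum of such a manifold with any closed $n$-manifold, and for every orientable $M$ with finite $\pi$ that is not a rational homology sphere.

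\begin{thm}\label{fixed}
If $M$ has nontrivial intersections, then no nontrivial action of $\Homeo_0(M)$ on a connected manifold, of any dimension and compact or not, has a global fixed point.
\end{thm}

For these $M$ we can also answer Chen's problem. We call a map \emph{acyclic} if it is proper and each point inverse has the integral \v Cech cohomology of a point.

\begin{thm}\label{structure}
Suppose that $M$ has nontrivial intersections, $N$ is closed and $\rho$ is nontrivial. Then there are an integer $d\ge1$ and a compact homology manifold $K$ of dimension $D-nd$ with an action of $\Gamma_d$, such that the following hold.
\begin{enumerate}
\item $\Gamma_d$ acts freely on $\tM^d\times K$, and $X=(\tM^d\times K)/\Gamma_d$ is a closed topological manifold with a geometric action of $\Homeo_0(M)$.
\item There is an equivariant acyclic map $f:X\to N$. It takes the part of $X$ over $\Conf_d(M)$ homeomorphically onto a dense open subset of $N$.
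\end{enumerate}
In particular $H^*(N;\ZZ)\cong H^*(X;\ZZ)$.
\end{thm}

\begin{cor}\label{sphere}
For simply connected $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is homeomorphic to $S^n$;
\item some nontrivial action of $\Homeo_0(M)$ on a connected manifold has a global fixed point;
\item $\Homeo_0(M)$ acts nontrivially on some sphere or Euclidean space.
\end{enumerate}
\end{cor}

In the range considered by Chen, we obtain the following without any assumption on torsion elements or on intersections.

\begin{thm}\label{low}
Suppose that all admissible covers of $M$ are trivial, $N$ is closed, $D<2n$ and $\rho$ is nontrivial. Then one of the following holds:
\begin{enumerate}
\item $N\cong M\times K$ for a homology manifold $K$;
\item $M$ is a $\ZZ$-homology sphere, and there is a compact homology $(D-n)$-manifold $L$ with nonempty boundary $F$ such that $N$ is obtained from $M\times L$ by collapsing $M\times\{x\}$ to a point for each $x\in F$. The global fixed set is $F$, a homology $(D-n-1)$-manifold.
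\end{enumerate}
In both cases the action is the standard one on $M$ and the trivial one on the other factor.
\end{thm}

\begin{rem}
\begin{itemize}
\item Theorem \ref{fixed} proves Chen's conjecture with no bound on $D$. Theorem \ref{low} contains Theorems 1.2 and 1.4 of \cite{Chen}. It shows that only $\ZZ$-homology spheres occur in case (2), a question left open there.
\item The collapses in Theorem \ref{structure} cannot be omitted, by the second example above. For noncompact $N$ the proof gives an acyclic map onto $N$ from an open subset of $X$, with $K$ locally compact.
\item For $D\ge 2n$ we do not classify the actions when $M$ fails Definition \ref{def}, for instance when $M=S^n$.
\end{itemize}
\end{rem}

\para{Idea of the proofs}
Each $x\in N$ determines a finite set $\sigma(x)\subset M$. We show that the orbit maps extend over collisions of points; this generalizes the shrinking property of \cite{CM} and \cite[Proposition 2.5]{Chen}. In a limit, a point of $\sigma(x)$ might disappear, either alone or in a collision. Moving the disappearing point along $a$ gives a cycle in a small ball of $N$, and we use $b$ to show that this cycle cannot bound. Once disappearance is excluded, a characteristic class argument along the diagonals gives acyclicity. The computation for Theorem \ref{low} uses Borel--Moore homology, as does \cite{Chen}, with a splitting in place of Smith theory. It is in the spirit of the classical work on singular fiberings \cite{MS,CD}.

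\para{Notation}
We write $G=\Homeo_0(M)$. Isotopies start at the identity. The image in $M$ of $w\in\tM$ is $\bar w$. A \emph{ball} in $N$ is an open set homeomorphic to $\RR^D$. Homology manifolds are taken over $\ZZ$. We write $H_*$ for singular homology, $H^{\BM}_*$ for Borel--Moore homology, and $H^*$, $H_c^*$ for sheaf (\v Cech) cohomology; see \cite{Bredon}. We use three standard facts.
\begin{itemize}
\item $H^q_c(Y)=0$ for $q>\dim Y$, and proper actions of discrete groups do not raise covering dimension on passing to the quotient.
\item Acyclic maps induce isomorphisms on $H^*$ and $H_c^*$ (Vietoris--Begle).
\item $H^D_c$ and $H_D^{\BM}$ vanish on proper closed subsets of $\RR^D$.
\end{itemize}

\section{Supports and collisions}

Let $N^+=N\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $N$ is compact, and give it a metric. The action extends to $N^+$. For a finite set $S\subset M$, let $\Stab(S)\subset G$ be its setwise stabilizer and $\Stab(S)_0$ the identity component. We start from the following results.

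\begin{thm}[\cite{Mann}; {\cite[Sections 2 and 3]{CM}}]\label{OCT}
The homomorphism $G\to\Homeo(N^+)$ is continuous. For each $x\in N^+$ there is a finite set $\sigma(x)\subset M$ such that the stabilizer $G_x$ satisfies
\[
\Stab(\sigma(x))_0\subset G_x\subset\Stab(\sigma(x)).
\]
For every finite $S\subset M$, the group $\Stab(S)_0$ is path connected, $G/\Stab(S)_0\to\Conf_{|S|}(M)$ is a covering, and $G\to G/\Stab(S)_0$ has local sections.
\end{thm}

We call $\sigma(x)$ the \emph{support} of $x$. It is the set of points of $M$ with finite $G_x$-orbit, so it is unique and $\sigma(gx)=g\sigma(x)$. It is empty exactly when $x$ is a global fixed point. Invariance of domain gives $n|\sigma(x)|\le D$.

\begin{lem}\label{lsc}
For every open $B\subset M$, the set $\{x\in N^+:\sigma(x)\cap B\ne\emptyset\}$ is open.
\end{lem}
\begin{proof}
Its complement is the common fixed set of all isotopies compactly supported in $B$.
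\end{proof}

Let $N_j=\{x\in N:|\sigma(x)|=j\}$, and let $d\ge1$ be the largest $j$ with $N_j\neq\emptyset$. By Lemma \ref{lsc}, $N_d$ is open and $\sigma:N_d\to\Conf_d(M)$ is continuous. Fix a set $S\subset M$ of $d$ points and put
\[
L=\{k\in N^+:\sigma(k)\subset S\},\qquad K=\{k\in N:\sigma(k)=S\},\qquad \partial K=\overline K-K,
\]
where the closure is taken in $N^+$. Then $L$ is compact and $K$ is open in $L$.

\para{The collision map}
Until the end of Section 4 we assume $n\ge3$, and we write $\Gamma=\Gamma_d$. Let $\Omega\subset\tM^d$ be the set of tuples $\mu$ for which $\bar\mu_1,\dots,\bar\mu_d$ are distinct. Its complement $\Delta$ is a locally finite union of closed, locally flat submanifolds of codimension $n$. Since $n\ge3$, the space $\Omega$ is simply connected. It is therefore the universal cover of $\Conf_d(M)$, with deck group $\Gamma$. Fix $s\in\Omega$ over $S$, and for $k\in L$ put $I(k)=\{t:\bar s_t\in\sigma(k)\}$.

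\begin{prop}\label{collision}
There are a continuous map $e:\tM^d\times L\to N^+$ and an action of $\Gamma$ on $L$ with the following properties.
\begin{enumerate}
\item[(a)] $e(s,k)=k$. If an isotopy ends at $g$ and its lift ends at $\tilde g$, then $e(\tilde g\mu,k)=g\,e(\mu,k)$.
\item[(b)] $e(\gamma\mu,\gamma k)=e(\mu,k)$ for $\gamma\in\Gamma$, and $I(\gamma k)$ is the image of $I(k)$ under the permutation underlying $\gamma$.
\item[(c)] $e(\mu,k)$ depends only on $k$ and the entries $\mu_t$ with $t\in I(k)$. Moreover $\sigma(e(\mu,k))\subset\{\bar\mu_t:t\in I(k)\}$, with equality if $\mu\in\Omega$.
\item[(d)] $e$ induces a homeomorphism $(\Omega\times K)/\Gamma\to N_d$.
\end{enumerate}
\end{prop}

\begin{proof}
The universal cover $\Omega$ maps to the cover $G/\Stab(S)_0$. This map sends $\mu$ to the coset of the endpoint $g_\mu$ of any isotopy whose lift carries $s$ to $\mu$. Since $\Stab(S)_0$ fixes $L$ pointwise, $e(\mu,k)=g_\mu k$ is well defined on $\Omega\times L$. It is continuous because $g_\mu$ can locally be chosen continuously. Put $\gamma k=e(\gamma^{-1}s,k)$. Lifted isotopies commute with $\Gamma$ on $\tM^d$, so this is an action, and (a) and (b) hold on $\Omega\times L$.

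Now let $\mu\in\tM^d$ and $\varepsilon>0$. Choose disjoint coordinate balls around the distinct points among the $\bar\mu_t$. By continuity of the action, we can take them so small that every isotopy supported in their union moves each point of $N^+$ by less than $\varepsilon$. Any two tuples $\nu,\nu'\in\Omega$ close enough to $\mu$ differ by the lift of such an isotopy. Hence $e(\nu,k)$ and $e(\nu',k)$ are $\varepsilon$-close for all $k\in L$. So the maps $e(\nu,\cdot)$ converge uniformly as $\nu\to\mu$ in $\Omega$. This extends $e$ continuously to $\tM^d\times L$, and (a) and (b) persist.

For $\mu\in\Omega$ the support of $e(\mu,k)$ is $\{\bar\mu_t:t\in I(k)\}$. If $\mu'\in\Omega$ agrees with $\mu$ on $I(k)$, then the lift of an isotopy fixing this support carries $\mu$ to $\mu'$. Thus $e(\mu',k)=e(\mu,k)$. Density of $\Omega$ and Lemma \ref{lsc} give (c) in general.

The map in (d) is a continuous bijection by (a)--(c). Its inverse is locally $x\mapsto[\mu,g_\mu^{-1}x]$, where $\mu$ is a continuous lift of $\sigma(x)$, and so it is continuous.
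\end{proof}

By (d), $\RR^{nd}\times K$ is homeomorphic to an open subset of $N$. Hence $\tM^d\times K$ is locally Euclidean of dimension $D$, and $K$ is a homology manifold of covering dimension $D-nd$. Define
\[
X=(\tM^d\times K)/\Gamma\ \subset\ \overline X=(\tM^d\times\overline K)/\Gamma .
\]
The space $\overline X$ is compact and metrizable, and $e$ induces a map $f:\overline X\to N^+$. The image of $f$ is the closure of $N_d$, and $f^{-1}(N_d)=(\Omega\times K)/\Gamma$.

\section{The proof of Theorem \ref{fixed}}

Fix $\FF,i,a,b$ as in Definition \ref{def}, and take coefficients in $\FF$. Since $\tM$ is simply connected, $2\le i\le n-2$; in particular $n\ge4$. Both $a$ and $b$ have degree less than $n$, so they are carried by a compact set $Q\subset\tM$ that misses the preimage of $S$. The proof has two ingredients:
\begin{itemize}
\item no point of a support disappears alone (Lemma \ref{closed});
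\item no point of a support disappears in a collision (Lemma \ref{nodeath}).
\end{itemize}

\begin{lem}\label{closed}
$K$ is closed in $N$.
\end{lem}

\begin{proof}
Suppose not. Choose $x\in\partial K\cap N$ with $m=|\sigma(x)|$ as large as possible. Since $m<d$, after applying an element of $\Gamma$ we may assume $1\notin I(x)$. Choose disjoint neighborhoods $B_1,\dots,B_m$ of the points of $\sigma(x)$ that miss the image of $Q$. By Lemma \ref{lsc} there is a ball $U\ni x$ such that the support of every point of $U$ meets all of $B_1,\dots,B_m$. Put $U'=U\cap N_d$.

Let $\Gamma'=\Gamma_{d-1}\subset\Gamma$ be the subgroup acting on the last $d-1$ entries. Define
\[
R=(\tM^{d-1}\times\overline K)/\Gamma',\qquad R^\circ=(\tM^{d-1}\times K)/\Gamma'.
\]
Then $R$ is compact, $R^\circ$ is open in $R$, and $\dim R^\circ\le D-n$. The map $e$ induces $e':\tM\times R\to N^+$. The set $N'=e'^{-1}(U')$ is open in $(\Omega\times K)/\Gamma'$, and $e':N'\to U'$ is a covering. Consider
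\[
Y=(Q\times R)\cap e'^{-1}(U),\qquad Y^\circ=Y\cap(Q\times R^\circ),\qquad Y'=Y\cap N'.
\]
The map $e':Y\to U$ is proper, and $Y'\subset Y^\circ$ are open in $Y$.

\emph{Step 1: the structure of $Y-Y^\circ$.} Let $(\mu,k)$ represent a point of $Y-Y^\circ$, so that $k\in\partial K\cap N$ and $|I(k)|\le m$. The support of $e(\mu,k)$ meets all $m$ of the sets $B_1,\dots,B_m$. By Proposition \ref{collision}(c), every $\bar\mu_t$ with $t\in I(k)$ lies in their union. As $\mu_1\in Q$, we get $1\notin I(k)$. So $e(\mu,k)$ does not change when $\mu_1$ is moved.

Let $O=\{r\in R:e'(Q\times\{r\})\subset U\}$, which is open, and let $\Sigma=O-R^\circ$. We have shown that $Y-Y^\circ=Q\times\Sigma$. On this set $e'=h\circ\mathrm{pr}$, where $\mathrm{pr}$ is the projection to $\Sigma$ and $h:\Sigma\to U-U'$ is a proper map.

\emph{Step 2: the map $e'^*:H_c^{D-i}(U')\to H_c^{D-i}(Y')$ is zero.} Since $H^{D-i}_c(U)=0$, each class in $H_c^{D-i}(U')$ is a coboundary $\delta v$ with $v\in H_c^{D-i-1}(U-U')$. By naturality, the image of $e'^*\delta v$ in $H_c^{D-i}(Y^\circ)$ is the coboundary of $\mathrm{pr}^*h^*v\in H_c^{D-i-1}(Q\times\Sigma)$. We compute this coboundary in the open subset $Q\times O$ of $Y$. It is the extension by zero of the pullback of
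\[
\delta(h^*v)\in H_c^{D-i}(O\cap R^\circ).
\]
This group vanishes, because $\dim R^\circ<D-i$. Finally, $Y^\circ-Y'$ lies in $(\Delta\times K)/\Gamma'$, which has dimension at most $D-n<D-i-1$. So $H_c^{D-i}(Y')\to H_c^{D-i}(Y^\circ)$ is injective, and $e'^*\delta v=0$.

\emph{Step 3: an intersection number.} Orient $U$, and hence $N'$. Let $\beta\in H^i(\tM,\tM-Q)$ be Poincar\'e dual to $b$. Its pullback under the first coordinate is a class in $H^i(N',N'-Y')\cong H^{\BM}_{D-i}(Y')$, which we call $b'$. Borel--Moore homology is dual to $H_c^*$, so Step 2 gives $e'_*b'=0$ in $H^{\BM}_{D-i}(U')$.

Since $1\notin I(x)$, we have $e(w,s_2,\dots,s_d,x)=x$ for all $w\in\tM$. So for $k\in K$ close to $x$, the formula
\[
\iota(w)=e(w,s_2,\dots,s_d,k)
\]
defines a map $\iota:Q\to U'$. The preimage of $\iota$ in the covering $N'$ consists of one lift for each pair $(t,\gamma)\in\{1,\dots,d\}\times\pi$. The first coordinate of this lift is $w\mapsto\gamma w$ if $t=1$, and is the constant $\gamma s_t$ otherwise. The intersection number of $\iota_*a$ with $e'_*b'$ is the sum of the intersection numbers of these lifts with $b'$. The lifts with $t\neq1$ contribute zero, so it equals
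\[
\pm\sum_{\gamma\in\pi}\langle\beta,\gamma a\rangle=\pm\sum_{\gamma\in\pi}(\gamma a)\cdot b\ne0 .
\]
This contradicts $e'_*b'=0$.
\end{proof}

Thus $f^{-1}(N)\subset X$. The next lemma holds over any field and will be used again in Section 4.

\begin{lem}\label{codim}
Let $U$ be a ball and $U'\subset U$ a nonempty open set. Let $g:Y\to U$ be a proper map from a locally compact separable metric space, and put $Y'=g^{-1}(U')$. Suppose that $g:Y'\to U'$ is acyclic and that $\dim(Y-Y')\le D-c$, where $c\ge2$. Then $g$ is onto, $U'$ is connected, and $H^q(U')=0$ for $0<q\le c-2$.
\end{lem}
\begin{proof}
For $q\le c-2$ we have $H_c^{D-q-1}(Y-Y')=0$. So the composition
\[
H_c^{D-q}(U')\cong H_c^{D-q}(Y')\to H_c^{D-q}(Y)
\]
is injective. It factors through $H_c^{D-q}(U)$ and then $H_c^{D-q}(g(Y))$. By Poincar\'e duality, $H_q(U')\to H_q(U)$ is injective for $q\le c-2$. Taking $q=0$ also gives $H^D_c(g(Y))\ne0$, so the closed set $g(Y)$ is all of $U$.
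\end{proof}

Apply this to $f:f^{-1}(U)\to U$, where $U$ is a ball meeting $N_d$, with $U'=U\cap N_d$ and $c=n$. It shows that the closure of $N_d$ in $N$ is open. Since $N$ is connected, we conclude that
\begin{equation}\label{dense}
N_d\text{ is dense in }N,\qquad N\subset f(X),\qquad H^i(U\cap N_d)=0\ \text{ for every ball }U.
\end{equation}

\begin{lem}\label{nodeath}
If $k\in K$ and $x=e(\mu,k)$ lies in $N$, then $\sigma(x)=\{\bar\mu_1,\dots,\bar\mu_d\}$.
\end{lem}

\begin{proof}
Each point of the compact set $\Phi=f^{-1}(x)$ determines an element $\bar\mu_1+\dots+\bar\mu_d$ of $\Sym^d(M)$, which we call its divisor. This divisor contains $\sigma(x)$. Suppose that some of these divisors contain points outside $\sigma(x)$. Let $r$ be the greatest common divisor of the multiplicities of all such points in all these divisors. We can then choose $[\mu,k]\in\Phi$ and an index $t_0$ such that $\bar\mu_{t_0}\notin\sigma(x)$ has multiplicity $ru$, with $u\ne0$ in $\FF$.

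\emph{Step 1: a class near $\Phi$.} The sum in Definition \ref{def} depends only on $b$ and the image $\bar a\in H_i(M)$ of $a$, so $\bar a\ne0$. Choose $\alpha\in H^i(M)$ with $\langle\alpha,\bar a\rangle\ne0$. Let $A$ be a topological abelian group that is a $K(\FF,i)$, and represent $\alpha$ by a map $\varphi:M\to A$ vanishing on $\sigma(x)$. As in the Dold--Thom construction, we sum $\varphi$ over a divisor, but we divide the multiplicities by $r$:
\[
\theta\Big(\sum_z m_z\,z\Big)=\sum_{z\notin\sigma(x)}\frac{m_z}{r}\,\varphi(z).
\]
This is defined on the divisors whose multiplicities outside $\sigma(x)$ are divisible by $r$. That set of divisors is a quotient of the compact space $\bigsqcup_l M^l\times\sigma(x)^{d-rl}$, on which $\theta$ becomes $\varphi(z_1)+\dots+\varphi(z_l)$. Hence $\theta$ is continuous, and it defines a class in $H^i(\Phi)$. By continuity of \v Cech cohomology, this class extends to $\Theta\in H^i(f^{-1}(U))$ for some ball $U\ni x$.

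\emph{Step 2: moving the lost point.} Each entry of $\mu$ over $\bar\mu_{t_0}$ has the form $\gamma_t\mu_{t_0}$ with $\gamma_t\in\pi$. For $w\in\tM$, let $\iota(w)$ be the tuple obtained by replacing these entries with $\gamma_tw$. If $\bar w$ differs from the images of the other entries, then $\iota(w)$ is obtained from $\mu$ by lifting an isotopy that fixes those images. This isotopy fixes $\sigma(x)$ pointwise, so $e(\iota(w),k)=x$. By continuity the same holds for all $w$. The value of $\theta$ at $[\iota(w),k]$ is $u\varphi(\bar w)$ plus a constant.

Define $\lambda:\tM^d\to M$ by $\lambda(\nu)=\bar\nu_{t_0}$. We have shown that the pullback of $\Theta$ under $\nu\mapsto[\nu,k]$ agrees with $u\lambda^*\alpha$ on the compact set $\iota(Q)$. So the two classes agree on a relatively compact open neighborhood $W$ of $\iota(Q)$ with $e(W\times\{k\})\subset U$.

The map $\nu\mapsto[\nu,k]$ sends $W\cap\Omega$ into $f^{-1}(U\cap N_d)\cong U\cap N_d$. By \eqref{dense}, $\lambda^*\alpha$ vanishes on $W\cap\Omega$. This set is obtained from $W$ by removing finitely many closed, locally flat submanifolds of codimension $n>i$, so $H^i(W)\to H^i(W\cap\Omega)$ is injective. Therefore $\lambda^*\alpha=0$ on $W$. But $\langle\lambda^*\alpha,\iota_*a\rangle=\langle\alpha,\bar a\rangle\neq0$, a contradiction.
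\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By \eqref{dense}, every $x\in N$ is $e(\mu,k)$ for some $\mu$ and some $k\in K$. By Lemma \ref{nodeath}, $\sigma(x)$ is nonempty.
\end{proof}

\section{The proof of Theorem \ref{structure}}

We keep the assumptions of Section 3, so that $n\ge4$. Let $\widehat X=(\tM^d\times K)/\pi^d$. This is a flat bundle over $M^d$ with fiber $K$, and it is locally Euclidean of dimension $D$. The group $S_d$ acts on it with quotient $X$. Let $\hat f:\widehat X\to N^+$ be the map induced by $e$.

\begin{prop}\label{acyclic}
For every $x\in N$ and every sufficiently small ball $U\ni x$, the group $S_d$ acts freely on $\hat f^{-1}(U)$, and $f^{-1}(U)$ has the integral homology of a point. In particular $f^{-1}(x)$ has the \v Cech cohomology of a point.
\end{prop}

\begin{proof}
The last assertion follows from the others by continuity of \v Cech cohomology. We use descending induction on $j=|\sigma(x)|\geq 1$. The case $j=d$ is Proposition \ref{collision}(d). Suppose $j<d$, and put $l=d-j$ and $c=nl$.

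Choose disjoint charts $B_1,\dots,B_j\cong\RR^n$ around the points of $\sigma(x)$. Let $\Lambda\subset M^d$ be the open set of tuples whose entries lie in the union of the charts, with at least one entry in each. A tuple in $\Lambda$ partitions $\{1,\dots,d\}$ into $j$ blocks. The vectors in $\RR^d$ with sum zero on each block form an $S_d$-equivariant vector bundle $\xi$ of rank $l$ over $\Lambda$. Let $\Lambda_0\subset\Lambda$ consist of the tuples that are constant on each block. Taking barycenters in the charts identifies $\Lambda$ with the total space of $\xi\otimes\RR^n$ over $\Lambda_0$. The flat structure then identifies $\widehat X|_\Lambda$, equivariantly, with the total space of the pullback of $\xi\otimes\RR^n$ over $\widehat X|_{\Lambda_0}$. We write $\xi$ also for the pullbacks of $\xi$.

By Lemma \ref{nodeath} and compactness of $\overline X$, for every sufficiently small ball $U\ni x$ the set $\widehat U=\hat f^{-1}(U)$ lies over $\Lambda$. Put
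\[
Z=U\cap N_j,\qquad \widehat Z=\hat f^{-1}(Z),\qquad U_X=f^{-1}(U),\qquad Z_X=f^{-1}(Z).
\]
By Lemma \ref{nodeath}, $\widehat Z$ is the intersection of $\widehat U$ with the zero section, and all points of $U-Z$ have more than $j$ points in their support. So $Z$ is closed in $U$ and $\dim Z_X\le D-c$. By induction, $S_d$ acts freely on $\widehat U-\widehat Z$, and $f:U_X-Z_X\to U-Z$ is acyclic. Below, $\FF$ is any of the fields $\FF_p$ and $\QQ$.

\emph{Step 1: a Chern class vanishes.} By Lemma \ref{codim} and the Vietoris--Begle theorem, $U_X-Z_X$ is connected and
\[
H^q_{S_d}(\widehat U-\widehat Z;\FF)=H^q(U_X-Z_X;\FF)=0\qquad(0<q\le c-2).
\]
Here $H^*_{S_d}$ is Borel equivariant cohomology. By the Thom isomorphism, $H^q(\widehat U,\widehat U-\widehat Z;\FF)=0$ for $q<c$. The same then holds equivariantly, and therefore
\begin{equation}\label{vanish}
H^q_{S_d}(\widehat U;\FF)=0\qquad(0<q\le c-2).
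\end{equation}
Since $n\ge4$, we have $2l\le c-2$. So the equivariant Chern class $c_l(\xi\otimes\CC)$ is zero in $H^{2l}_{S_d}(\widehat U;\FF)$.

\emph{Step 2: the action is free.} Suppose that $\tau\in S_d$, of prime order $p$, fixes a point of $\widehat Z$. If $\tau$ fixed a nonzero vector in the fiber of $\xi$ at this point, it would fix a point of $\widehat U-\widehat Z$, which is impossible. So the fiber of $\xi\otimes\CC$ is a sum of $l$ nontrivial characters of $\langle\tau\rangle$. Its top Chern class is a product of $l$ generators of $H^2(\ZZ/p;\FF_p)$, and is therefore nonzero. This contradicts Step 1.

\emph{Step 3: $U_X$ is acyclic.} We now know that $U_X$ is a manifold, that $\xi$ descends to it, and that $H^*_{S_d}(\widehat U)=H^*(U_X)$. It is connected, since $U_X-Z_X$ is connected and dense. By \eqref{vanish} we have $H^1(U_X;\FF_2)=0$, so $U_X$ and $\xi$ are orientable. Take coefficients in $\FF$, fix $q>0$, and consider
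\[
H^q(U_X,U_X-Z_X)\xrightarrow{\ \phi\ }H^q(U_X)\xrightarrow{\ \psi\ }H^q(Z_X).
\]

The map $\phi$ is onto. Indeed, $f^*$ identifies $H_c^{D-q}(U-Z)$ with $H_c^{D-q}(U_X-Z_X)$. So the map from the latter group to $H_c^{D-q}(U_X)$ factors through $H_c^{D-q}(U)=0$. By Poincar\'e duality $H_q(U_X-Z_X)\to H_q(U_X)$ is zero. Hence so is $H^q(U_X)\to H^q(U_X-Z_X)$.

The map $\psi$ is injective. Indeed, $f$ is proper and is acyclic over $U-Z$, so $f^*:H^q(U,Z)\to H^q(U_X,Z_X)$ is an isomorphism. (Apply proper base change to the constant sheaf on $U_X-Z_X$ extended by zero.) Thus $H^q(U_X,Z_X)\to H^q(U_X)$ factors through $H^q(U)=0$.

Under the Thom isomorphism $H^q(U_X,U_X-Z_X)\cong H^{q-c}(Z_X)$, the composition $\psi\phi$ is multiplication by the Euler class of $\xi\otimes\RR^n$. This bundle has $\xi\otimes\CC$ as a summand, so its Euler class is a multiple of $c_l(\xi\otimes\CC)=0$. Hence $\psi\phi=0$, and so $H^q(U_X;\FF)=0$. This holds for all $q>0$ and all $\FF$, so $U_X$ has the integral homology of a point.
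\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Since $N$ is closed, $K$ is compact by Lemma \ref{closed}, and $X=\overline X$. By Proposition \ref{acyclic}, $f:X\to N$ is acyclic and $S_d$ acts freely on $\widehat X$. So $\Gamma$ acts freely on $\tM^d\times K$, and $X$ is a closed manifold. By Proposition \ref{collision}(d) and \eqref{dense}, $f$ takes $(\Omega\times K)/\Gamma$ homeomorphically onto the dense open set $N_d$.

By Proposition \ref{collision}(a), $f$ intertwines the action of lifted isotopies on $X$ with $\rho$. A loop in $G$ therefore acts trivially on the dense subset $(\Omega\times K)/\Gamma$, and hence on $X$. So $G$ acts geometrically on $X$, and $f$ is equivariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
The suspension action shows that (1) implies (2) and (3). Suppose that (1) fails, so that $M$ has nontrivial intersections. Then (2) fails by Theorem \ref{fixed}. An action on $\RR^D$ extends to $S^D$, so it remains to exclude $N=S^D$.

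Choose a nonzero class $\alpha\in H^i(M;\FF_p)$ with $0<i<n$, and represent it by a map $\varphi:M\to A$ to a topological abelian group. Let $X$ be as in Theorem \ref{structure}. The map $[\mu,k]\mapsto\sum_t\varphi(\mu_t)$ defines a class on $X$, whose pullback under $w\mapsto[w,s_2,\dots,s_d,k]$ is $\alpha$. So $H^i(N;\FF_p)\cong H^i(X;\FF_p)\ne0$. As $0<i<n\le D$, the manifold $N$ is not a sphere.
\end{proof}

\section{The proof of Theorem \ref{low}}

Here $n\ge2$, and we use only the part of Section 2 that precedes the collision map. Since $D<2n$, we have $d=1$. Write $S=\{s\}$, and discard the isolated point $\infty$ from $L$. Then $L=K\sqcup F$, where $F$ is the global fixed set.

The cover $G/\Stab(S)_0\to M$ is regular and admissible, hence trivial. So $\Stab(S)$ fixes $L$ pointwise, and $e(gs,k)=gk$ defines a continuous surjection $e:M\times L\to N$. It collapses $M\times\{x\}$ for each $x\in F$ and makes no other identifications. By compactness it is a quotient map. In particular $N-F\cong M\times K$, and $K$ is a homology $(D-n)$-manifold. If $F$ is empty we are in case (1). Otherwise case (2) follows from the next lemma, in which $\mathscr H_*$ denotes the local Borel--Moore homology sheaf.

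\begin{lem}
Suppose $F\ne\emptyset$. Then $M$ is a $\ZZ$-homology sphere. For every $x\in F$ we have $\mathscr H_*(L;\ZZ)_x=0$, and $F$ is a homology $(D-n-1)$-manifold.
\end{lem}

\begin{proof}
Since $N$ is connected, $F\cap\overline K$ is nonempty; let $x$ be one of its points. Let $r:N\to L$ be the retraction $r(e(z,k))=k$. As $V$ runs over the open neighborhoods of $x$ in $L$, the sets $r^{-1}(V)$ form a neighborhood basis of $x$ in $N$, because $M$ is compact. The set $V$ is closed in $r^{-1}(V)$, with complement $(M-\{s\})\times(V\cap K)$. The proper retraction $r$ splits the long exact sequence of this pair in Borel--Moore homology, compatibly with shrinking $V$. Passing to the limit gives
\begin{equation}\label{split}
\mathscr H_*(N)_x\cong\mathscr H_*(L)_x\oplus E_*,\qquad E_*=\varinjlim_V H_*^{\BM}\big((M-\{s\})\times(V\cap K)\big),
\end{equation}
with coefficients in $\ZZ$ or in a field.

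For small $V$, the set $(M-\{s\})\times(V\cap K)$ is a nonempty open subset of a fixed ball of $N$. Its fundamental class stays nonzero as $V$ shrinks, so $E_D\ne0$. The left side of \eqref{split} is one copy of the coefficient ring, in degree $D$, and is indecomposable. Hence
\[
\mathscr H_*(L)_x=0\qquad\text{and}\qquad E_*\cong\mathscr H_*(N)_x .
\]

Put $J_*=\varinjlim_V H^{\BM}_*(V\cap K)$. Over a field $\FF$, the K\"unneth formula gives $E_*\cong\widetilde H_*(M;\FF)\otimes J_*$. So $\widetilde H_*(M;\FF)$ is one-dimensional for every field, and $M$ is a $\ZZ$-homology sphere. Over $\ZZ$ we therefore have $E_*\cong J_{*-n}$. The exact sequence of the pair $(V,V\cap F)$, together with $\mathscr H_*(L)_x=0$, now gives
\begin{equation}\label{boundary}
\mathscr H_q(F;\ZZ)_x\cong J_{q+1}\cong\mathscr H_{q+n+1}(N;\ZZ)_x .
\end{equation}

It remains to see that every point of $F$ lies in $\overline K$. Let $C=r^{-1}(\overline K)$, which is the closure of $N-F$. The splitting \eqref{split} also holds with $C$ and $\overline K$ in place of $N$ and $L$, with the same summand $E_*$. So $\mathscr H_D(C)_x\ne0$, and $C$ contains a neighborhood of $x$. This holds for every $x\in F\cap\overline K$, so $C$ is open and closed. Thus $C=N$ and $F\subset\overline K$.

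The isomorphisms \eqref{boundary} therefore hold at all points of $F$. They come from maps that are natural in $V$, so they identify the local homology sheaf of $F$ with the orientation sheaf of $N$, restricted to $F$ and placed in degree $D-n-1$.
\end{proof}

\end{document}
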